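\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}

\title{Long time stability and convergence of B\'erenger's layer for Maxwell's equations and the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that B\'erenger's perfectly matched layer in a rectangular box converges exponentially in the time domain, for the three dimensional Maxwell equations and for acoustics, with bounded measurable absorptions and an arbitrary passive scatterer. The error is bounded in the energy norm, with no loss of derivatives, over exponentially long times. It is bounded for all times under a resolvent condition that allows trapping. We also decide whether the layer can produce exponential growth: it cannot in an empty box, but it can around a lossless dielectric disk, however strong the absorption.
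\end{abstract}

\section{Introduction}

This paper studies how accurately, and for how long, a perfectly matched layer with edges and corners reproduces a wave in an unbounded domain.

B\'erenger introduced these layers for Maxwell's equations in \cite{Ber94,Ber96}. The region of interest is enclosed in a box, the box is surrounded by an artificial absorbing medium, and the medium ends at a perfectly conducting wall. Chew and Weedon \cite{CheWee94} interpreted the medium as a complex change of variables. The method has become a standard way of truncating wave problems, but its analysis in the time domain is incomplete. The equations are only weakly hyperbolic \cite{AbaGot97}, and the decreasing energies found by B\'ecache and Joly \cite{BecJol02} require constant absorption. For variable absorptions, well-posedness is due to Halpern, Petit-Bergez and Rauch \cite{HPR11} in free space and to Halpern and Rauch \cite{HalRau25} in a box with absorbing walls. Their bounds allow exponential growth in time. Error estimates are known for scalar waves in several geometries: a flat layer \cite{HBR02,DiaJol06}, a waveguide \cite{BecKac21}, and a rectangle with piecewise constant absorption around an impenetrable obstacle \cite{CheWu12}. To our knowledge, two questions have remained open for the layer as it is used in practice, in a box and with graded absorption. Does it converge for three dimensional electromagnetic scattering, and on what time scale? Can its solutions grow exponentially?

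We answer both questions. Our starting point is the method that Dom\'\i nguez and Sayas \cite{DomSay13} devised for retarded layer potentials. They introduce a cut-off in order to identify an object defined by its Laplace transform with the solution of an evolution equation. They then bound it pointwise in time by Duhamel's principle, in terms of $L^1$ norms of the data, and so avoid the losses caused by inverting the transform. Their cut-off turns an unbounded domain into a bounded one, and ours works in the opposite direction. We show that, near the scatterer, the truncated problem coincides with the \emph{original} evolution equation in the whole space, perturbed by a memory term. The memory term is the echo from the outer wall. The main technical step is to prove that it is exponentially small as an operator on $L^2$, uniformly over all complex frequencies.

Some other ingredients are borrowed too. Complex distances and reflections across the wall are familiar in the time-harmonic theory \cite{LasSom01,BraPas13}. Scatterers are described in the black box style of \cite{SjoZwo91}, and the bounds that are uniform in time use Kato's smoothing argument \cite{Kat66}.

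Let $\Sigma$ be the integral of the absorption across the layer. We obtain a relative error of at most $\varepsilon te^{\varepsilon t}$ at time $t$, where $\varepsilon=Ce^{-2\kappa\Sigma}$ and $\kappa$ is explicit. The constant $C$ depends neither on the scatterer nor on the profile of the absorption. Under a resolvent condition, the error is $\mathcal O(\varepsilon)$ for all times. Without a scatterer, solutions grow at most polynomially, even when the sources lie in the corners of the layer. With a scatterer, exponential growth does occur. Late time instabilities have been reported in computations (see for instance \cite{DeiVal11}), and our example shows that they can be present before any discretization.

Section \ref{sec:2} defines the problems and Section \ref{sec:3} states the results. The echo is estimated in Section \ref{sec:4}, the error bounds are proved in Section \ref{sec:5}, and the unstable example is built in Section \ref{sec:6}. Section \ref{sec:7} compares the results with earlier ones. Section \ref{sec:8} gathers the facts on evolution equations used along the way. Appendix \ref{sec:A} treats the empty box by separation of variables.

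\paragraph{Notation and background.} We write $\C_+:=\{s:\re s>0\}$, $s=\eta+i\omega$ and $\Theta(s):=1+|s|+1/\eta$. The product $z\cdot z'=\sum z_jz_j'$ is bilinear, and square roots are principal unless stated otherwise. A function or distribution of time is \emph{causal} if it vanishes for $t<0$, and a hat denotes its Laplace transform. Recall that a holomorphic function that is polynomially bounded in a right half-plane is the transform of a causal distribution. The constants $C,c>0$ and the integer $M$ may change from line to line. Facts on the Bessel functions $J_l$, $Y_l$, $H_l=J_l+iY_l$ and $K_l$ are taken from \cite{Wat44}.

\section{B\'erenger's layer}\label{sec:2}

\paragraph{The equations.} Let $d\ge2$, let $A_1,\dots,A_d$ be real symmetric matrices, and put $A(\xi):=\sum\xi_jA_j$ and $D:=\sum A_j\partial_j$. We consider the system $\partial_tU+DU=F$. We assume that there are diagonal matrices $P_j$ with entries $\pm1$ such that
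\begin{equation}\label{eq:sys}
A(\xi)^3=(\xi\cdot\xi)A(\xi),\qquad P_jA_jP_j=-A_j,\qquad P_jA_kP_j=A_k\quad(k\ne j).
\end{equation}
On a wall perpendicular to the $j$-th axis we impose
\begin{equation}\label{eq:bc}
A_j(I-P_j)U=0 .
\end{equation}
There are two examples. In both, $r_j$ changes the sign of the $j$-th component of a vector.
\begin{itemize}
\item \emph{Maxwell's equations.} Here $d=3$, $U=(\mathbf E,\mathbf H)$, $DU=(-\operatorname{curl}\mathbf H,\operatorname{curl}\mathbf E)$ and $P_jU=(-r_j\mathbf E,r_j\mathbf H)$. The wall is a perfect conductor.
\item \emph{Acoustics.} Here $U=(p,v)$, $DU=(\dv v,\nabla p)$ and $P_jU=\pm(p,r_jv)$. The wall is sound-hard or sound-soft, respectively.
\end{itemize}
The first identity in \eqref{eq:sys} gives $(s+D)(s^2-\Delta-sD+D^2)=s(s^2-\Delta)$. Hence, in $L^2(\R^d)$ and for $s\in\C_+$,
\begin{equation}\label{eq:R0}
\mathrm R_0(s):=(s+D)^{-1}=s^{-1}+(s^{-1}D^2-D)(s^2-\Delta)^{-1}.
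\end{equation}

\paragraph{Split form of the layer.} The physical box and the computational box are
\[
B:=\prod_{j=1}^d(-w_j,w_j),\qquad Q:=\prod_{j=1}^d(-\ell_j,\ell_j),\qquad 0<w_j<\ell_j .
\]
The absorptions $\sigma_j\in L^\infty(-\ell_j,\ell_j)$ are even and non-negative, vanish in $(-w_j,w_j)$, and satisfy
\[
\int_0^{\ell_j}\sigma_j=\Sigma\ge1,\qquad j=1,\dots,d .
\]
B\'erenger's method writes the field as $V=\sum V^j$ and solves
\begin{equation}\label{eq:split}
(\partial_t+\sigma_j(x_j))V^j+A_j\partial_jV=F^j\quad\mbox{in $Q$},\qquad j=1,\dots,d,
\end{equation}
with condition \eqref{eq:bc} for $V$ on $\partial Q$.

\paragraph{The layer via its Laplace transform.} For $s\in\C_+$ let
\[
\alpha_j:=1+\frac{\sigma_j(x_j)}s,\quad \alpha:=\prod_j\alpha_j,\quad \tilde x_j:=\int_0^{x_j}\alpha_j,\quad \tilde\partial_j:=\alpha_j^{-1}\partial_j,\quad \tilde D:=\sum_jA_j\tilde\partial_j .
\]
Transforming \eqref{eq:split}, dividing by $\alpha_j$ and adding, we find that $\hat V$ solves the \emph{stretched system}
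\begin{equation}\label{eq:str}
(s+\tilde D)u=g\quad\mbox{in $Q$},\qquad \mbox{\eqref{eq:bc} on $\partial Q$},
\end{equation}
with $g=\sum\alpha_j^{-1}\hat F^j$. We take \eqref{eq:str} as the definition of the layer. Since $\alpha/\alpha_j$ does not depend on $x_j$, the system has a meaning for $u,g\in L^2(Q)$:
\begin{equation}\label{eq:weak}
\int u\cdot(s-\tilde D)\varphi\;\alpha\dd x=\int g\cdot\varphi\;\alpha\dd x
\end{equation}
for all Lipschitz $\varphi$ such that $P_j\varphi=\varphi$ on the walls $x_j=\pm\ell_j$. For sources with compact support in $B$, the solutions found below are Lipschitz in the layer, and the split fields are recovered there as $\hat V^j=-(s+\sigma_j)^{-1}A_j\partial_j\hat V$.

\paragraph{Reflections and uniqueness.} For $n\in\Z^d$ let $P^n:=\prod P_j^{n_j}$ and
\[
(\pi_nx)_j:=2n_j\ell_j+(-1)^{n_j}x_j .
\]
The maps $\pi_n$ form the group generated by the reflections across the walls. We extend the absorptions so that they are invariant under this group, and we extend fields by $u(\pi_nx)=P^nu(x)$. The extensions live on the torus $\mathbb T:=\prod(\R/4\ell_j\Z)$, and
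\begin{equation}\label{eq:tilde}
(\widetilde{\pi_nx})_j=2n_j\tilde\ell_j+(-1)^{n_j}\tilde x_j,\qquad \tilde\ell_j:=\ell_j+\Sigma/s .
\end{equation}
By \eqref{eq:sys}, $\tilde D$ commutes with $u\mapsto P^nu\circ\pi_n$. Therefore $u$ solves \eqref{eq:str} if and only if its extension satisfies \eqref{eq:weak} on $\mathbb T$ for all periodic Lipschitz $\varphi$. In one direction, test with $\sum_{n\in\{0,1\}^d}P^n\varphi\circ\pi_n$; in the other, extend the test function. The next result is proved in Appendix \ref{sec:A}.

\begin{proposition}\label{prop:uniq}
For every $s\in\C_+$, problem \eqref{eq:str} has at most one solution in $L^2(Q)$.
\end{proposition}

\paragraph{Scatterers.} Fix a compact set $B_0\subset B$. It will contain the scatterer, the sources and the region where the error is measured. A \emph{passive scatterer} in $B_0$ consists of a Hilbert space $\mathcal H=\mathcal H_0\oplus L^2(\R^d\setminus B_0)$ and an operator $\mathcal A$ such that $-\mathcal A$ generates a contraction semigroup in $\mathcal H$ and:
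\begin{itemize}
\item[(i)] if $u\in\dom\mathcal A$, then $\mathcal Au=Du$ in $\R^d\setminus B_0$;
\item[(ii)] if $u,Du\in L^2(\R^d)$ and $u=0$ near $B_0$, then $u\in\dom\mathcal A$ and $\mathcal Au=Du$.
\end{itemize}
This covers perfect conductors and sound-soft or sound-hard obstacles of any shape. It also covers media with bounded measurable, uniformly positive material tensors and non-negative conductivity. In these cases $\|\cdot\|_{\mathcal H_0}$ is the energy norm on $B_0$. We write $\mathrm R(s):=(s+\mathcal A)^{-1}$, so that $\|\mathrm R(s)\|\le1/\eta$. Given $U_0\in\mathcal H_0$ and $F\in L^1(0,\infty;\mathcal H_0)$, the \emph{exact solution} is the mild solution of
\[
\dot U+\mathcal AU=F,\qquad U(0)=U_0 .
\]

Now fix a real $\chi\in\mathcal C_c^\infty(B)$ with $\chi=1$ near $B_0$. It acts as the identity on $\mathcal H_0$. By (i) and (ii) it preserves $\dom\mathcal A$, and $\mathcal A(\chi u)=\chi\mathcal Au+A(\nabla\chi)u$. For $f\in\mathcal H_0$, the truncated problem looks for $u\in\mathcal H_0\oplus L^2(Q\setminus B_0)$ that solves the physical equation in $B$ and the stretched system outside $B_0$. That is, $\chi u\in\dom\mathcal A$ and
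\begin{equation}\label{eq:pml}
(s+\mathcal A)(\chi u)=f+A(\nabla\chi)u,\qquad (s+\tilde D)\big((1-\chi)u\big)=-A(\nabla\chi)u,
\end{equation}
the second equation being understood as in \eqref{eq:str}. The \emph{truncated solution} is a causal Laplace transformable distribution $V$ such that $\hat V(s)$ solves \eqref{eq:pml} with $f=U_0+\hat F(s)$ when $\re s$ is large. A \emph{growing mode} is a non-zero solution of \eqref{eq:pml} with $f=0$ and $s\in\C_+$.

\section{Main results}\label{sec:3}

The rate of convergence is governed by the thickness $L$ of the layer and by a geometric constant $\kappa$:
\[
L:=\min_j(\ell_j-w_j),\qquad \kappa:=\frac{2L}{\sqrt{4L^2+(\operatorname{diam}B)^2}} .
\]
The data are measured by
\[
\mathcal N(t):=\|U_0\|+\int_0^t\|F(\tau)\|\dd\tau ,
\]
which is the natural bound for $\|U(t)\|$. Finally, $\psi$ is the characteristic function of $B\setminus B_0$.

\begin{theorem}\label{th:1}
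There is a constant $C_*$, depending only on the matrices $A_j,P_j$ and on $B_0$, $B$ and $Q$, with the following property. Let
\[
\varepsilon:=C_*e^{-2\kappa\Sigma}.
\]
For every passive scatterer in $B_0$ and all data $U_0,F$, there is a unique truncated solution $V$. Its component in $\mathcal H_0$ is continuous for $t\ge0$, and
\begin{equation}\label{eq:main}
\|V(t)-U(t)\|_{\mathcal H_0}\le\varepsilon t\,e^{\varepsilon t}\,\mathcal N(t)\qquad\forall t\ge0 .
\end{equation}
Every growing mode satisfies $\re s\le\varepsilon$.
\end{theorem}

Thus a layer of fixed thickness gives a relative error $\delta\le1$ on $[0,T]$ as soon as $2\kappa\Sigma\ge\log(2C_*T/\delta)$, whatever the scatterer and the frequencies in the data.

\begin{theorem}\label{th:2}
{\rm (a)} Let $d\ge3$ and assume that the scatterer satisfies
\begin{equation}\label{eq:res}
\|\psi\,\mathrm R(s)\,\psi\|\le\Lambda\,|1+s|/|s|\qquad\forall s\in\C_+ .
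\end{equation}
If $\Lambda\varepsilon\le1/2$, there are no growing modes and
\begin{equation}\label{eq:unif}
\|V(t)-U(t)\|_{\mathcal H_0}\le4\Lambda\varepsilon\,\mathcal N(t)\qquad\forall t\ge0 .
\end{equation}
{\rm (b)} Consider acoustic scattering in $\R^3$ by a bounded sound-soft obstacle with $\mathcal C^\infty$ boundary and connected exterior, trapping or not. There is a ball such that \eqref{eq:res} holds, for some $\Lambda$, whenever $B_0$ contains that ball.
\end{theorem}

The next result needs no smallness of $\varepsilon$, and the sources may lie in the layer.

\begin{theorem}\label{th:3}
In the empty box there are no growing modes. Moreover, there are $C$ and $M$ such that, for every smooth causal $G:\R\to H^{1/4}(Q)$ with compact support, the causal solution of $(s+\tilde D)\hat V=\hat G$ with boundary condition \eqref{eq:bc} exists and satisfies
\[
\|V(t)\|_{L^2(Q)}\le C(1+t)^M\sum_{j=0}^{M+2}\int_0^t\|G^{(j)}(\tau)\|_{H^{1/4}(Q)}\dd\tau\qquad\forall t\ge0 .
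\]
Here $M$ depends only on $d$, while $C$ may depend on the absorptions.
\end{theorem}

The last result shows that the exponential factor in \eqref{eq:main} cannot be replaced by a power of $t$. It concerns the two dimensional acoustic system with $p=0$ on the wall. Up to a rotation of $v$, this is the transverse magnetic Maxwell system with a perfectly conducting wall.

\begin{theorem}\label{th:4}
Let $d=2$, let $Q$ be a square, and let the absorptions be any functions as in Section \ref{sec:2}. For every sufficiently small $r>0$ there is an index $\nu>1$ such that the lossless scatterer
\[
\nu(x)^2\partial_tp+\dv v=0,\qquad \partial_tv+\nabla p=0,\qquad \nu(x):=\begin{cases}\nu,&|x|<r,\\ 1,&|x|>r,\end{cases}
\]
has a growing mode. There are also $\eta_0>0$ and initial data supported in the disk for which $e^{-\eta_0t}\|V(t)\|_{\mathcal H_0}$ is unbounded, with $F=0$.
\end{theorem}

\section{The echo from the wall}\label{sec:4}

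\paragraph{The fundamental solution at complex points.} The kernel of $(s^2-\Delta)^{-1}$ is $s^{d-2}\phi_0(s|x|)$, where
\[
\phi_j(\rho):=(-1)^j(2\pi)^{-d/2}\rho^{1-j-d/2}K_{d/2-1+j}(\rho),\qquad \phi_{j+1}=\phi_j'/\rho .
\]
For $z\in\C^d$ with $z\cdot z\notin(-\infty,0]$, we put $\rho(z):=\sqrt{z\cdot z}$ and
\[
\mathcal G(z):=(D^2-D)\phi_0(\rho(z))=\phi_2(\rho)A(z)^2+\phi_1(\rho)\Big(\sum_jA_j^2-A(z)\Big).
\]
This function is holomorphic, and $(1+D)\mathcal G=D(\Delta-1)\phi_0(\rho)=0$. It also satisfies $P_j\mathcal G(z)P_j=\mathcal G(r_jz)$. By \eqref{eq:R0}, the kernel of $\mathrm R_0(s)$ off the diagonal is $s^{d-1}\mathcal G(s(x-y))$. The asymptotics of the functions $K_l$ give
\begin{equation}\label{eq:Gform}
\mathcal G(z)=e^{-\rho}\rho^{-(d-1)/2}\,\mathcal P(\rho,z/\rho).
\end{equation}
Here $\mathcal P$ is a quadratic polynomial in its second argument. Its coefficients are holomorphic in $\C\setminus(-\infty,0]$ and bounded outside any neighbourhood of the origin.

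\begin{lemma}\label{lem:dist}
Let $a,b\in\R^d$ with $a\ne0$ and $a\cdot b\ge0$, let $s\in\C_+$, and put $z=sa+b$. Then $\rho(z)$ is defined,
\[
\re\rho(z)\ge\beta:=\eta|a|+a\cdot b/|a|,\qquad |\mathcal G(z)|\le C(1+|z|)^2(1+\beta^{-d-2})e^{-\beta}.
\]
\end{lemma}

\begin{proof}
Let $b_\perp$ be the component of $b$ orthogonal to $a$. Then $z\cdot z=\zeta_+\zeta_-$ with $\zeta_\pm:=s|a|+a\cdot b/|a|\pm i|b_\perp|$, and $\re\zeta_\pm=\beta>0$. If $\theta_\pm=\arg\zeta_\pm$, then $\cos^2\frac{\theta_++\theta_-}2\ge\cos\theta_+\cos\theta_-$, which proves the first bound. The second follows from $|\phi_j(\rho)|\le C(1+|\rho|^{-d-2})e^{-\re\rho}$ for $j=1,2$.
\end{proof}

The lemma applies to $z=s(\tilde x-\tilde y)$ for all $x\ne y$ in $\R^d$, because $b_j=\int_{y_j}^{x_j}\sigma_j$ and $a_j=x_j-y_j$ satisfy $a_jb_j\ge0$. We define the \emph{echo operator} in $L^2(B)$ by
\begin{equation}\label{eq:E}
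(\mathrm E(s)g)(x):=s^{d-1}\sum_{n\ne0}\int_B\mathcal G\big(s(x-\pi_ny)-2\Sigma n\big)P^ng(y)\dd y .
\end{equation}
The series converges exponentially and is holomorphic in $s\in\C_+$. Moreover $(s+D)\mathrm E(s)g=0$ in $B$. The absorptions enter \eqref{eq:E} only through $\Sigma$.

\begin{proposition}\label{prop:img}
Let $S\subset B$ be compact and $g\in L^2(S)$. Then \eqref{eq:str} has a solution $\mathrm R_\sigma(s)g$, which is Lipschitz in $Q\setminus B$, and
\[
\mathrm R_\sigma(s)g=\mathrm R_0(s)g+\mathrm E(s)g\qquad\mbox{in $B$}.
\]
The operator $\mathrm R_\sigma(s):L^2(S)\to L^2(Q)$ is holomorphic in $\C_+$, with norm at most $C\Theta(s)^M$.
\end{proposition}

\begin{proof}
Define $u_0$ in $\R^d$ as $\mathrm R_0(s)g$ in $B$ and as
\[
u_0(x):=s^{d-1}\int_S\mathcal G(s(\tilde x-y))g(y)\dd y\qquad\mbox{for $x\notin S$}.
\]
The definitions agree in $B\setminus S$, where $\tilde x=x$. Outside $S$ the function $u_0$ is locally Lipschitz, and the chain rule gives $(s+\tilde D)u_0=0$. Hence $(s+\tilde D)u_0=g$ weakly in $\R^d$, with the extended absorptions. By Lemma \ref{lem:dist}, $u_0$ decays exponentially.

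The sum $u:=\sum_nP^nu_0\circ\pi_n^{-1}$ therefore converges. It has the reflection symmetry and solves the system on $\mathbb T$ with the extended source, so it solves \eqref{eq:str}. By \eqref{eq:tilde} and the symmetry of $\mathcal G$, its terms with $n\neq0$ add up to \eqref{eq:E} in $B$. The norm bound follows from $\|\mathrm R_0(s)\|\le1/\eta$ and from Lemma \ref{lem:dist}, in which $\beta\ge\eta|a|$ and $|a|\ge\operatorname{dist}(S,\partial B)$.
\end{proof}

The following estimate is the basis of the error analysis. Its right-hand side stays bounded as $|s|\to\infty$ and as $\re s\to0$.

\begin{proposition}\label{prop:echo}
With $C$ depending only on the matrices and on $B$ and $Q$,
\[
\|\mathrm E(s)\|_{L^2(B)\to L^2(B)}\le Ce^{-2\kappa\Sigma}\min\{1,|s|\}^{d-1}\qquad\forall s\in\C_+ .
\]
\end{proposition}

\begin{proof}
Fix $n\ne0$, and put $b:=-2\Sigma n$ and $\mu:=\Sigma|n|+\eta\ge1$. The difference $a=x-\pi_ny$, with $x,y\in\overline B$, ranges over a box $I_n$. Up to an isometry, the $n$-th term of \eqref{eq:E} is a restriction of the convolution with
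\[
\mathcal G_n(a):=s^{d-1}\mathcal G(sa+b),
\]
and only the values of $\mathcal G_n$ on $I_n$ matter.

\emph{Geometry.} Let $a\in I_n$. If $n_j=0$, then $|a_j|\le2w_j$. If $n_j\ne0$, then $a_j$ has the sign of $-n_j$ and $|a_j|\ge2L|n_j|$. Thus $2L\le|a|\le C|n|$ and $-n\cdot a\ge2L|n|^2$. Let $a_*^2:=\sum_{n_j\ne0}a_j^2$. Then
\[
-n\cdot a\ge a_*\ge2L,\qquad |a|^2\le a_*^2+(\operatorname{diam}B)^2-4\min_jw_j^2 .
\]
So $-n\cdot a/|a|$ is bounded below both by a constant $\kappa'>\kappa$ and by a positive multiple of $|n|$. A convex combination of the two bounds gives
\begin{equation}\label{eq:beta}
\eta|a|+a\cdot b/|a|\ge\lambda:=2L\eta+2\kappa\Sigma+c\,\Sigma|n|\qquad\forall a\in I_n .
\end{equation}
We claim that the $n$-th term has norm at most
\begin{equation}\label{eq:term}
C\mu^Me^{-\lambda}\min\{1,|s|\}^{d-1}.
\end{equation}
Since $\Sigma\ge1$, the sum of these bounds over $n\neq0$ gives the result. Let $C_0$ be a large constant depending on $L$.

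\emph{The case $|s|\le C_0\mu$.} Here $|sa+b|\le C\mu^2$ and $\lambda\ge2\kappa$. By Lemma \ref{lem:dist}, $\sup_{I_n}|\mathcal G_n|$ is bounded by an expression of the form \eqref{eq:term}. As $B$ is bounded, the claim follows.

\emph{The case $|s|>C_0\mu$.} Now $|\omega|\ge|s|/2$. Let $I_n'$ be the $L/\mu$-neighbourhood of $I_n$. On $I_n'$ we have $|a|\ge L$ and $a\cdot b>0$. The left-hand side of \eqref{eq:beta} has gradient $\mathcal O(\mu)$ there, so $\re\rho(sa+b)\ge\lambda-C$.

Since $|b/s|\le2/C_0$ is small compared with $L$, we can write
\[
\rho(sa+b)=s\,\rho(a+b/s)=s|a|+\int_0^1b\cdot(\nabla\rho)(a+\tau b/s)\dd\tau .
\]
(The sign in the first equality follows by continuity from $b=0$.) Consequently all the $a$-derivatives of $\rho(sa+b)-i\omega|a|$ of positive order are $\mathcal O(\mu)$. The functions $\rho(a+b/s)^{-(d-1)/2}$ and $z/\rho=(a+b/s)/\rho(a+b/s)$ have bounded derivatives. So do the coefficients of $\mathcal P$ in \eqref{eq:Gform}, because by Cauchy's estimates their $j$-th derivatives with respect to $\rho$ are $\mathcal O(|\rho|^{-j})$.

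We multiply $\mathcal G_n$ by a cut-off function that equals one on $I_n$, is supported in $I_n'$, and has derivatives of order $j$ bounded by $C_j\mu^j$. The product has the form
\[
s^{(d-1)/2}e^{-i\omega|a|}m(a),\qquad \|m\|_{\mathcal C^j}\le C_j\mu^je^{-\lambda},\qquad \supp m\subset\{L\le|a|\le C\mu\}.
\]
By Plancherel's theorem it suffices to show that
\[
\sup_{\xi\in\R^d}\Big|\int e^{-i\omega|a|-i\xi\cdot a}m(a)\dd a\Big|\le C|\omega|^{-(d-1)/2}\mu^Me^{-\lambda}.
\]
We use polar coordinates. If $|\xi|\le|\omega|/2$, the phase is linear in the radius with slope at least $|\omega|/2$ in modulus, and we integrate by parts $d$ times. If $|\xi|>|\omega|/2$, we apply on each sphere the stationary phase bound \cite[Chapter VIII]{Ste93}
\[
\Big|\int_{\mathbb S^{d-1}}e^{-i\xi'\cdot\theta}f(\theta)\dd\theta\Big|\le C|\xi'|^{-(d-1)/2}\|f\|_{\mathcal C^M},
\]
with $\xi'=|a|\xi$. This proves \eqref{eq:term}.
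\end{proof}

\section{The layer around a scatterer}\label{sec:5}

\paragraph{Introduction of a second cut-off.} Fix $\chi_1\in\mathcal C_c^\infty(B)$ with $\chi_1=1$ near $\supp\chi$, and define in $\mathcal H$
\[
\mathrm K(s):=A(\nabla\chi_1)\,\mathrm E(s)\,A(\nabla\chi).
\]
Note that $\mathrm K=\psi\mathrm K\psi$. Let $\mathrm h(s):=s/(1+s)$, so that $\frac12\min\{1,|s|\}\le|\mathrm h(s)|\le1$. Using Proposition \ref{prop:echo}, we choose the constant $C_*$ of Theorem \ref{th:1} so that
\begin{equation}\label{eq:K}
\|\mathrm K(s)\|\le\varepsilon\,|\mathrm h(s)|^{d-1}\le\varepsilon\qquad\forall s\in\C_+ .
\end{equation}
The causal convolutions with symbols $\mathrm K$ and $\mathrm h$ are written $\mathcal K*{}$ and $h*{}$.

\begin{proposition}\label{prop:equiv}
Let $s\in\C_+$ and $f\in\mathcal H_0$. The formula
\begin{equation}\label{eq:corr}
u=\chi w-\mathrm R_\sigma(s)A(\nabla\chi)w
\end{equation}
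maps the solutions $w\in\dom\mathcal A$ of
\begin{equation}\label{eq:mem}
(s+\mathcal A+\mathrm K(s))w=f
\end{equation}
onto the solutions of \eqref{eq:pml}, and $u=w$ near $\supp\chi$.
\end{proposition}

\begin{proof}
For $g\in L^2$ supported in $\supp\nabla\chi$, put $z_g:=\mathrm R_0g+\chi_1\mathrm Eg\in L^2(\R^d)$. By Proposition \ref{prop:img},
\begin{equation}\label{eq:zg}
(s+D)z_g=g+A(\nabla\chi_1)\mathrm Eg\quad\mbox{in $\R^d$},\qquad z_g=\mathrm R_\sigma g\quad\mbox{near $\supp\chi$}.
\end{equation}

Let $w$ solve \eqref{eq:mem} and take $g:=-A(\nabla\chi)w$. Since $\chi\nabla\chi_1=0$, we have
\[
(s+\mathcal A)(\chi w)=f-g,\qquad (s+D)\big((1-\chi)w\big)=g+A(\nabla\chi_1)\mathrm Eg .
\]
As $s+D$ is injective in $L^2(\R^d)$, it follows that $(1-\chi)w=z_g$. Hence $u=\chi w+\mathrm R_\sigma g$ equals $w$ near $\supp\chi$, and $(1-\chi)u=\mathrm R_\sigma g$. This is \eqref{eq:pml}.

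Conversely, let $u$ solve \eqref{eq:pml} and take $g:=-A(\nabla\chi)u$. By Proposition \ref{prop:uniq}, $(1-\chi)u=\mathrm R_\sigma g$. Then $z_g$ vanishes near $B_0$ and belongs to $\dom\mathcal A$ by (ii). The function $w:=\chi u+z_g$ equals $u$ near $\supp\chi$, so it satisfies \eqref{eq:corr}. Adding \eqref{eq:zg} to the first equation in \eqref{eq:pml} gives \eqref{eq:mem}.
\end{proof}

\paragraph{Proof of Theorem \ref{th:1}.} If $\eta>\varepsilon$, then $\|\mathrm R(s)\mathrm K(s)\|\le\varepsilon/\eta<1$. So \eqref{eq:mem} is uniquely solvable, and therefore so is \eqref{eq:pml}. This proves uniqueness and the statement on growing modes.

For $f=U_0+\hat F$ the solution of \eqref{eq:mem} is $\hat W=(I+\mathrm R\mathrm K)^{-1}\hat U$. The corresponding function \eqref{eq:corr} is holomorphic and polynomially bounded for $\eta\ge2\varepsilon$. Hence $V$ exists, and it has the same component in $\mathcal H_0$ as $W$.

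Since $U$ is bounded, the Paley--Wiener theorem shows that $e^{-2\varepsilon t}W\in L^2(0,\infty;\mathcal H)$. By \eqref{eq:K} and Lemma \ref{lem:conv}(a),
\begin{equation}\label{eq:KL2}
\|\mathcal K*W\|_{L^2(0,t)}\le\varepsilon\|W\|_{L^2(0,t)} .
\end{equation}
The identity $\hat W=\hat U-\mathrm R\mathrm K\hat W$ now says that $W$ is the mild solution of
\begin{equation}\label{eq:evol}
\dot W+\mathcal AW=F-\mathcal K*W,\qquad W(0)=U_0 .
\end{equation}
In particular $W$ is continuous. The energy inequality \eqref{eq:energy} and \eqref{eq:KL2} give
\[
\|W(t)\|^2\le\|U_0\|^2+2\int_0^t\big(\|F\|+\varepsilon\|W\|\big)\|W\|\dd\tau .
\]
It follows that $\|W(t)\|\le\mathcal N(t)+\varepsilon\int_0^t\|W\|\dd\tau$, and then $\|W(t)\|\le e^{\varepsilon t}\mathcal N(t)$ by Gronwall's lemma. Finally, Duhamel's formula for $W-U$ yields
\[
\|W(t)-U(t)\|\le\int_0^t\|\mathcal K*W\|\dd\tau\le\varepsilon\sqrt t\,\|W\|_{L^2(0,t)}\le\varepsilon te^{\varepsilon t}\mathcal N(t),
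\]
which implies \eqref{eq:main}.\qed

\paragraph{Proof of Theorem \ref{th:2}(a).} By \eqref{eq:res} and \eqref{eq:K}, $\|\psi\mathrm R\mathrm K\|\le\Lambda\varepsilon\le1/2$ throughout $\C_+$. If $w=-\mathrm R\mathrm Kw$, then $\psi w=0$ and hence $w=0$. So there are no growing modes.

Let $X:=\psi\,(h*W)$. Then $\hat X=\psi\,\mathrm h\hat U-\psi\mathrm R\mathrm K\hat X$, and Lemmas \ref{lem:conv}(a) and \ref{lem:kato} give
\[
\|X\|_{L^2(0,t)}\le2\|\psi\,(h*U)\|_{L^2(0,t)}\le2\sqrt{2\Lambda}\,\mathcal N(t).
\]
Moreover $\hat W-\hat U=-\mathrm h\mathrm R\psi\,(\mathrm h^{-2}\mathrm K)\hat X$, and $\|\mathrm h^{-2}\mathrm K\|\le\varepsilon$ because $d\ge3$. The same two lemmas give
\[
\|W(t)-U(t)\|\le\sqrt{2\Lambda}\,\varepsilon\,\|X\|_{L^2(0,t)}\le4\Lambda\varepsilon\,\mathcal N(t).
\]
This proves \eqref{eq:unif}.\qed

\paragraph{Proof of Theorem \ref{th:2}(b).} Let $\mathrm N(s):=(s^2-\Delta_D)^{-1}$, where $\Delta_D$ is the exterior Dirichlet Laplacian. We use two known facts. First, in dimension three the cut-off resolvent $\varphi\mathrm N(s)\varphi$, with $\varphi\in\mathcal C^\infty_c$, is holomorphic in a neighbourhood of $\overline{\C_+}$ \cite[Chapter 4]{DyaZwo19}. Second, by a theorem of Cardoso and Vodev \cite[Theorem 1.1]{CarVod02}, there is $R_1$ such that $\|\varphi\mathrm N(i\omega)\varphi\|\le C/|\omega|$ for large $|\omega|$ whenever $\supp\varphi\subset\{|x|>R_1\}$.

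For such $\varphi$, the function $f(s):=(1+s)\varphi\mathrm N(s)\varphi$ is bounded on the imaginary axis and on bounded subsets of $\C_+$. The spectral theorem gives $\|f(s)\|\le C/\eta$ for $|s|\ge1$. For $|\omega_0|\ge2$, apply the maximum principle to $(1+(s-i\omega_0)^2)f(s)$ in the rectangle $0\le\eta\le1$, $|\omega-\omega_0|\le1$. The first factor is $\mathcal O(\eta)$ on the horizontal sides, so $f$ is bounded in $\C_+$.

Now let $B_0\supset\{|x|\le R_1+1\}$. We apply the interior energy (Caccioppoli) inequality, then duality, and then the same inequality again. With cut-off functions supported in $\{|x|>R_1\}$, this gives
\[
\|\varphi\nabla\mathrm N\varphi\|\le C,\qquad\|\varphi\mathrm N\dv\varphi\|\le C,\qquad\|\varphi\nabla\mathrm N\dv\varphi\|\le C|1+s| .
\]
The components of $(p,v)=\mathrm R(s)(f_1,f_2)$ are
\[
p=s\mathrm Nf_1-\mathrm N\dv f_2,\qquad v=s^{-1}(f_2+\nabla\mathrm N\dv f_2)-\nabla\mathrm Nf_1,
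\]
and \eqref{eq:res} follows.\qed

\section{A growing mode}\label{sec:6}

In this section $d=2$, $\ell_1=\ell_2=\ell$, and $p=0$ on the wall. We write $s=-ik$, so that growth means $\im k>0$, and we put $\zeta:=2k\tilde\ell_1=2(k\ell+i\Sigma)$. We will show that the echo returns to a suitable multipole more energy than the multipole radiates. We then tune a small disk to resonate in that multipole.

\paragraph{Reduction to the disk.} By Proposition \ref{prop:img}, the first component of $\mathrm R_\sigma(s)(g,0)$ in $B$ is $s\,\mathrm G(k)g$, where $\mathrm G(k)$ has kernel $\frac i4\big(H_0(k|x-y|)+e(x,y)\big)$ and
\[
e(x,y):=\sum_{n\ne0}(-1)^{n_1+n_2}H_0\big(\sqrt{z_n\cdot z_n}\,\big),\qquad z_n:=k(x-r_1^{n_1}r_2^{n_2}y)-\zeta n .
\]
Here the roots have positive imaginary part. Let $\mathrm L(k):=k^2(\nu^2-1)\mathrm G(k)$, a compact operator in $L^2(\{|x|<r\})$. We move the contrast to the right-hand side and use Proposition \ref{prop:uniq}. For data $f=(p_0,0)$ supported in the disk, problem \eqref{eq:pml} then becomes equivalent to
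\begin{equation}\label{eq:LS}
(I-\mathrm L(k))p=-\frac{\nu^2}{s(\nu^2-1)}\,\mathrm L(k)p_0\qquad\mbox{in $\{|x|<r\}$}.
\end{equation}
In particular, growing modes correspond to non-zero solutions of $p=\mathrm L(k)p$.

\paragraph{Multipoles.} Fix $k_0>0$ so that $\arg\zeta=\pi/8$ at $k=k_0$. For complex $k$ near $k_0$ and small complex $x,y$, the $n$-th root above is close to $\zeta|n|$. Hence $e$ extends holomorphically to these values. It solves the Helmholtz equation in $x$ and in $y$, and $e(r_2x,r_2y)=e(x,y)$.

Let $\Pi_l$ be the polynomial given for real $\xi$ by $\im(\xi_1+i\xi_2)^l$. By the recurrence relations for Bessel functions, the coefficient of $J_l(k|x|)\sin l\theta$ in a regular solution $u$ of the Helmholtz equation is $2\Pi_l(\nabla/k)u(0)$. We define
\[
S_{jl}(k):=2\,\Pi_j(\nabla_x/k)\,\Pi_l(\nabla_y/k)\,e(0,0),\qquad j,l\ge1 .
\]
Cauchy's estimates give a constant $\gamma$ such that, for $k$ near $k_0$,
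\begin{equation}\label{eq:Sbound}
|S_{jl}(k)|\le C\,j!\,l!\,\gamma^{j+l}.
\end{equation}
Let $g$ be odd in $x_2$ and supported in a small disk, and put $c_l:=\frac i2\int gJ_l(k|y|)\sin l\theta\dd y$. The addition theorem for $H_0$ and the Fourier--Bessel expansion of $e$ give
\begin{align}
\frac i4\int H_0(k|x-y|)g(y)\dd y&=\sum_{l\ge1}c_lH_l(k|x|)\sin l\theta&&\mbox{outside the disk},\label{eq:out}\\
\frac i4\int e(x,y)g(y)\dd y&=\sum_{j\ge1}(Sc)_jJ_j(k|x|)\sin j\theta&&\mbox{near the origin}.\label{eq:in}
\end{align}

\begin{lemma}\label{lem:gain}
There is $m\ge6$ such that $\re S_{mm}(k_0)<-1$.
\end{lemma}

\begin{proof}
Let $m$ be even. Then $\Pi_m$ is odd in each variable. On the $n$-th term of $e$, the operator $\Pi_m(\nabla_y/k)$ therefore acts as $(-1)^{n_1+n_2}\Pi_m(\nabla_x/k)$. Since $2\Pi_m(\xi)^2=|\xi|^{2m}-\re(\xi_1+i\xi_2)^{2m}$, we obtain
\[
S_{mm}=\sum_{n\ne0}\big(H_0(\zeta|n|)-H_{2m}(\zeta|n|)\cos2m\theta_n\big),
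\]
where $\theta_n$ is the polar angle of $n$. The terms with $H_0$ do not depend on $m$. Among the others, the four with $|n|=1$ add up to $-4H_{2m}(\zeta)$.

To bound the rest we use $|H_l(z)|=\frac2\pi|K_l(-iz)|$ and
\[
K_l(z)=\sqrt{\frac\pi{2z}}\,\frac{e^{-z}}{\Gamma(l+\frac12)}\int_0^\infty e^{-\tau}\tau^{l-1/2}\Big(1+\frac\tau{2z}\Big)^{l-1/2}\dd\tau .
\]
For $l\ge1$ these show that $|H_l(z)|\le\frac2\pi e^{|z|-\im z}K_l(|z|)$ and that $e^xK_l(x)$ decreases for $x>0$. The terms with $|n|\ge\sqrt2$ thus contribute $\mathcal O(K_{2m}(\sqrt2|\zeta|))$.

For fixed argument and $l\to\infty$, we have $K_l(x)\sim\frac12(l-1)!(2/x)^l$ and $H_l(\zeta)\sim-\frac i\pi(l-1)!(2/\zeta)^l$. Therefore
\[
S_{mm}(k_0)=\frac{4i}\pi(2m-1)!\,|2/\zeta|^{2m}e^{-im\pi/4}\,(1+o(1)).
\]
For $m\equiv6\pmod8$ we have $ie^{-im\pi/4}=-1$, so the real part tends to $-\infty$ along these values of $m$.
\end{proof}

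\paragraph{Proof of Theorem \ref{th:4}.} Take $m$ from Lemma \ref{lem:gain} and a positive zero $\tau_0$ of $J_{m-1}$. Put
\[
\nu:=\frac{\tau_0}{k_0r},\qquad z:=kr,\qquad\tau:=\nu kr=\frac{\tau_0k}{k_0},\qquad q_l:=\frac{\tau J_{l-1}(\tau)}{J_l(\tau)} .
\]
In free space the disk scatters $J_l(k|x|)\sin l\theta$ into $T_lH_l(k|x|)\sin l\theta$. Matching Cauchy data on $|x|=r$ gives
\[
T_l=-\frac{q_lJ_l(z)-zJ_{l-1}(z)}{q_lH_l(z)-zH_{l-1}(z)} .
\]
All the estimates below are uniform for $k$ in a fixed small disk around $k_0$, as $r\to0$.

\emph{The orders $l\ne m$.} Bessel functions of different non-negative integer orders have no common positive zeros (Siegel's theorem, see \cite[\S15.28]{Wat44}). Also, $q_l/(2l)\to1$ uniformly as $l\to\infty$. Hence $|1/q_l|\le C/l$ for all $l\ne m$.

The quotients $h_l:=zH_{l-1}(z)/H_l(z)$ satisfy $h_1=\mathcal O(r^2\log r)$ and $h_{l+1}=z^2/(2l-h_l)$. By induction, $|h_l|\le|z|$ and $|H_l(z)|\ge c\,(l-1)!\,|z|^{-l}$. As $|J_l(z)|\le C|z|^l/l!$, we conclude that
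\begin{equation}\label{eq:Tl}
|T_l|\le C\,l\,|z|^{2l}/(l!)^2\qquad\forall l\ne m .
\end{equation}
Let $T'$ be the diagonal matrix $(T_l)$ with its $m$-th entry replaced by zero. We work in the space of sequences with norm $\sup_l|a_l|/(l!\gamma^l)$. By \eqref{eq:Sbound} and \eqref{eq:Tl}, $\|ST'\|=\mathcal O(r^2)$. Let $a(k)$ be the result of applying $(I-ST')^{-1}$ to the $m$-th column of $S$. It is holomorphic in $k$, and $a_m=S_{mm}+\mathcal O(r^2)$. Furthermore,
\begin{equation}\label{eq:fix}
a=STa\qquad\mbox{whenever}\qquad a_m=1/T_m .
\end{equation}

\emph{The order $m$.} We have $1/T_m=-1-iX$, where
\[
X(k):=\frac{q_mY_m(z)-zY_{m-1}(z)}{q_mJ_m(z)-zJ_{m-1}(z)}
\]
is real for real $k$. The expansions at $z=0$ give
\[
r^{2m}X(k)\longrightarrow X_0(k):=\frac{4^m\,m!\,(m-1)!}{\pi k^{2m}}\,\frac{q_m}{2m-q_m}.
\]
At $\tau=\tau_0$ we have $q_m=0$ and $\mathrm dq_m/\mathrm d\tau=-\tau_0$. Thus $X_0(k_0)=0$ and $X_0'(k_0)<0$. The condition in \eqref{eq:fix} reads
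\[
r^{2m}X(k)=i\,r^{2m}(1+a_m(k)).
\]
By Hurwitz's theorem it has a solution $k_r$ with $k_r\to k_0$. Since $X$ is real on the real axis, the imaginary part of this equation is
\[
\big(X_0'(k_0)+o(1)\big)\im k_r=r^{2m}\big(1+\re S_{mm}(k_0)+o(1)\big).
\]
Both brackets are negative for small $r$, so $\im k_r>0$.

\emph{The mode.} Let $k=k_r$. For small $r$, the series $p^{\rm in}:=\sum a_lJ_l(k|x|)\sin l\theta$ converges in a neighbourhood of the closed disk, and it is not zero. Let $p$ be the total field in the disk for the free space scattering problem with incident wave $p^{\rm in}$. This problem is uniquely solvable because $\im k>0$.

The scattered field is the left-hand side of \eqref{eq:out} with $g=k^2(\nu^2-1)p$, and its coefficients are $c=Ta$. By \eqref{eq:in} and \eqref{eq:fix}, the echo of $g$ is exactly $p^{\rm in}$. Hence $p=\mathrm L(k_r)p$ with $p\ne0$, and we have a growing mode.

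Finally, $I-\mathrm L(k)$ is invertible for $\im k>\varepsilon$ by Theorem \ref{th:1}. By the analytic Fredholm theorem its inverse is meromorphic for $\im k>0$, with a pole at $k_r$. Since $(I-\mathrm L)^{-1}\mathrm L=(I-\mathrm L)^{-1}-I$, the solution of \eqref{eq:LS} has a pole at $k_r$ for some $p_0$. For these data, $e^{-\eta_0t}\|V(t)\|_{\mathcal H_0}$ cannot be bounded if $0<\eta_0<\im k_r$.\qed

\section{Comparison with earlier bounds}\label{sec:7}

For a flat layer \cite{DiaJol06} and for a waveguide \cite{BecKac21}, the exponent in the error bound on $[0,T]$ is inversely proportional to $T$. The reason is that rays arriving late have met the layer at nearly grazing angles. In a box this cannot happen, as \eqref{eq:beta} shows. The absorption needed for a given accuracy thus grows like $\log T$ in Theorem \ref{th:1}, and does not grow at all in Theorem \ref{th:2}.

The closest earlier convergence result is that of Chen and Wu \cite{CheWu12}, who also obtain a logarithmic dependence on $T$. It concerns two dimensional acoustics, an impenetrable obstacle and piecewise constant absorption. Theorem \ref{th:1} covers three dimensions, Maxwell's equations, all bounded profiles and all passive scatterers, and it asks for no derivatives of the data. Theorem \ref{th:4}, which includes piecewise constant absorption, shows that no bound with polynomial growth in time can hold for all penetrable scatterers. The convergence theorem for Maxwell's equations in \cite{WYZ21} concerns a different layer, built on a real stretching that depends on the final time.

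At a fixed real frequency, exponential accuracy of Cartesian layers is classical \cite{BraPas13}, and it has recently been established for the Helmholtz equation at high frequency \cite{AGS26}. Such results do not exclude poles in $\C_+$. Our argument needs a bound that is uniform in the whole half-plane: a positive power of $|s|$ in Proposition \ref{prop:echo} would cost derivatives at every round trip between the scatterer and the wall.

\begin{remark}
We have only treated reflecting outer walls, as in B\'erenger's original method. The absorbing walls of \cite{HalRau25} are not covered, nor are inhomogeneities that enter the layer or the effects of discretization. The example of Theorem \ref{th:4} is two dimensional, and the exponent $M$ of Theorem \ref{th:3} is not claimed to be optimal.
\end{remark}

\section{Basic facts on evolution equations}\label{sec:8}

For locally integrable $G$, the mild solution of $\dot Z+\mathcal AZ=G$ is given by Duhamel's formula
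\[
Z(t)=e^{-t\mathcal A}Z(0)+\int_0^te^{-(t-\tau)\mathcal A}G(\tau)\dd\tau .
\]
It is continuous and satisfies
\begin{equation}\label{eq:energy}
\|Z(t)\|^2\le\|Z(0)\|^2+2\int_0^t\re(G,Z)\dd\tau .
\end{equation}
This is clear for classical solutions, since $\re(\mathcal AZ,Z)\ge0$, and it follows in general by density.

\begin{lemma}\label{lem:conv}
Let $\mathrm F$ be holomorphic in $\C_+$, with values in the bounded operators between two Hilbert spaces. Let $\mathcal F*{}$ be the associated causal convolution.
\begin{itemize}
\item[{\rm (a)}] If $\|\mathrm F(s)\|\le C_{\mathrm F}$, then $\|\mathcal F*G\|_{L^2(0,t)}\le C_{\mathrm F}\|G\|_{L^2(0,t)}$.
\item[{\rm (b)}] If $\|\mathrm F(s)\|\le C\Theta(s)^M$ and $G$ is smooth and causal, then
\[
\|(\mathcal F*G)(t)\|\le C(1+t)^M\int_0^t\|(1+\partial_\tau)^{M+2}G(\tau)\|\dd\tau .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Plancherel's theorem and causality. Part (b) is a variant of \cite[Lemma 2.2]{Lub94}. The function $(1+s)^{-M-2}\mathrm F(s)$ is the transform of a continuous causal function. Inversion on the line $\eta=1/(1+t)$ bounds that function at time $t$ by $C(1+t)^M$.
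\end{proof}

\begin{lemma}\label{lem:kato}
Assume \eqref{eq:res}. If $\hat Z=\mathrm h\mathrm R\psi\hat G$ and $U$ is the exact solution, then
\[
\|Z(t)\|\le\sqrt{2\Lambda}\,\|G\|_{L^2(0,t)},\qquad\|\psi\,(h*U)\|_{L^2(0,t)}\le\sqrt{2\Lambda}\,\mathcal N(t).
\]
\end{lemma}

\begin{proof}
The function $Z$ is the mild solution with source $\psi(h*G)$ and $Z(0)=0$. By \eqref{eq:energy} and Lemma \ref{lem:conv}(a),
\[
\|Z(t)\|^2\le2\|h*G\|_{L^2(0,t)}\|\psi Z\|_{L^2(0,t)}\le2\Lambda\|G\|^2_{L^2(0,t)} .
\]
Now $\mathrm h\mathrm R$ is the transform of $\mathcal S(t):=e^{-t\mathcal A}-\int_0^te^{\tau-t}e^{-\tau\mathcal A}\dd\tau$. The adjoint $\mathcal A^*$ also satisfies \eqref{eq:res}, so the first bound applies to it:
\[
\Big\|\int_0^t\mathcal S(\tau)^*\psi G(\tau)\dd\tau\Big\|\le\sqrt{2\Lambda}\,\|G\|_{L^2(0,t)} .
\]
By duality, $\|\psi\mathcal S(\cdot)f\|_{L^2(0,t)}\le\sqrt{2\Lambda}\,\|f\|$. Since $h*U=\mathcal SU_0+\mathcal S*F$, Minkowski's inequality finishes the proof.
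\end{proof}

\appendix

\section{The stretched system by separation of variables}\label{sec:A}

We fix $s\in\C_+$ and work on the torus $\mathbb T$. Everything rests on the observation that, for real $a,b$ with $ab\ge0$,
\begin{equation}\label{eq:pos}
\re\big(s(a+b/s)^2\big)=\re\big(sa^2+2ab+b^2/s\big)\ge\eta a^2 .
\end{equation}

\subsection{Stretched Fourier series}

For $m\in\Z^d$ let $\xi_j:=\pi m_j/(2\tilde\ell_j)$ and $e_m(x):=e^{i\xi\cdot\tilde x}$. These functions are Lipschitz and periodic, and $\tilde\partial_je_m=i\xi_je_m$. By \eqref{eq:pos}, $s\tilde\ell_j^2\in\C_+$, and therefore
\begin{equation}\label{eq:sym}
\re(s+\xi\cdot\xi/s)\ge\eta>0 .
\end{equation}

\begin{lemma}\label{lem:dense}
The span of the functions $e_m$ is dense in $L^2(\mathbb T)$ and in $H^1(\mathbb T)$.
\end{lemma}

\begin{proof}
By taking products, it is enough to consider one variable. The map $x\mapsto\tilde x$ is injective, since its real part is strictly increasing, and it turns translation by $4\ell$ into translation by $4\tilde\ell$. So $e_1$ maps $\R/4\ell\Z$ homeomorphically onto a Jordan curve that winds once around the origin. By Walsh's theorem \cite[Chapter II]{Wal69}, polynomials in $z$ and $1/z$ are dense in the continuous functions on such a curve. This gives density in $L^2$.

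If $f\in H^1$, approximate $\tilde\partial f$ in $L^2$ by combinations of the $e_m$. The coefficient of $e_0$ tends to zero, because $\int\alpha\,\tilde\partial f=0$ and $\int\alpha\,e_m=0$ for $m\ne0$. Dropping that term and integrating, we approximate $f$ in $H^1$.
\end{proof}

\paragraph{Proof of Proposition \ref{prop:uniq}.} By \eqref{eq:sym} and the identity preceding \eqref{eq:R0}, the matrix $s-iA(\xi)$ is invertible. Let $g=0$, and test \eqref{eq:weak} with $e_m$ times a constant vector. We find that $\int_{\mathbb T}u\,e_m\alpha\dd x=0$ for all $m$. By Lemma \ref{lem:dense}, $\alpha u=0$, and hence $u=0$.\qed

\subsection{A bound for the resolvent}

For $\tau>0$ and periodic $g$ we define
\[
(\mathrm H_\tau g)(x):=\Big(\frac s{4\pi\tau}\Big)^{d/2}\int_{\R^d}\exp\Big(-\frac{s\,(\tilde x-\tilde y)\cdot(\tilde x-\tilde y)}{4\tau}\Big)g(y)\,\alpha(y)\dd y .
\]

\begin{lemma}\label{lem:heat}
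We have $\mathrm H_\tau e_m=e^{-\tau\xi\cdot\xi/s}e_m$, and
\[
\|\tilde D\mathrm H_\tau g\|_{L^2}\le C\Theta^M\tau^{-1/2}\|g\|_{L^2},\qquad\|\tilde D^2\mathrm H_\tau g\|_{L^2}\le C\Theta^M\tau^{-7/8}\|g\|_{H^{1/4}} .
\]
\end{lemma}

\begin{proof}
For $g=e_m$ the integral is a product of integrals of entire functions along the curves $\tilde y_j(\R)$. Each curve meets the line $\tilde\ell_j\R$ at all the points of $4\tilde\ell_j\Z$, so by Cauchy's theorem it can be replaced by that line. Since $|\arg(\sqrt s\,\tilde\ell_j)|<\pi/4$, the usual Gaussian formula gives the first statement.

By \eqref{eq:pos}, the exponential has modulus at most $e^{-\eta|x-y|^2/(4\tau)}$. Moreover $1\le|\alpha_j|\le C\Theta$ and $|\tilde x-\tilde y|\le C\Theta|x-y|$. Differentiating the kernel and using Young's inequality, we obtain
\[
\|\tilde D^j\mathrm H_\tau\|_{L^2\to L^2}\le C\Theta^M\tau^{-j/2},\qquad j=1,2 .
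\]
Integration by parts shows that $\tilde D\mathrm H_\tau=\mathrm H_\tau\tilde D$ on $H^1$, whence $\|\tilde D^2\mathrm H_\tau\|_{H^1\to L^2}\le C\Theta^M\tau^{-1/2}$. The last bound in the statement follows by interpolation.
\end{proof}

\paragraph{Proof of Theorem \ref{th:3}.} The absence of growing modes is Proposition \ref{prop:uniq}. For $g\in H^{1/4}(\mathbb T)$ let
\[
u:=s^{-1}g+s^{-1}\int_0^\infty e^{-s\tau}\big(s^{-1}\tilde D^2-\tilde D\big)\mathrm H_\tau g\dd\tau .
\]
By Lemma \ref{lem:heat}, $\|u\|_{L^2}\le C\Theta^M\|g\|_{H^{1/4}}$, and $u$ is holomorphic in $s$. If $g$ is $e_m$ times a constant vector, then \eqref{eq:sym} lets us evaluate the integral. Comparison with \eqref{eq:R0} gives $u=(s+iA(\xi))^{-1}g$. By Lemma \ref{lem:dense}, $u$ therefore satisfies \eqref{eq:weak} on $\mathbb T$ for every $g\in H^{1/4}(\mathbb T)$.

Extension by reflection is bounded from $H^{1/4}(Q)$ to $H^{1/4}(\mathbb T)$, because $1/4<1/2$. For an extended source, $u$ has the reflection symmetry, since the proof of Proposition \ref{prop:uniq} gives uniqueness on $\mathbb T$. Thus \eqref{eq:str} has a solution operator from $H^{1/4}(Q)$ to $L^2(Q)$ that is holomorphic in $\C_+$ and bounded by $C\Theta^M$. Lemma \ref{lem:conv}(b) concludes the proof.\qed

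\end{document}
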